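\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\begin{document}

\title{Recovery of Faded Data from the Chaotic Carrier of a Free-Space Laser Link}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The recovery of data lost in the fades of a self-synchronizing chaotic
pulse position link is studied analytically. When the interpulse
intervals are generated by a sawtooth map with a Lyapunov exponent of
$\lambda$ bits per pulse, the lost bits can be read from the pulses that
follow the fade. We prove that, for almost all parameters of the map, the
Bit-Error-Rate (BER) tends to zero at the full rate of one bit per pulse
if slow fading removes a fraction of the pulses smaller than
$\lambda/(1+\lambda)$. No one-dimensional modulator with the same
expansion rate tolerates more. No feedback or pulse count is needed. A map
of slope two also corrects any arrangement of 2.5\% lost and 2.5\% false
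intervals. An explicit version with a finite register repairs a drop-out
of 1000 bits from the next 1041 intervals.
\end{abstract}

\maketitle

Chaotic oscillations can carry information because a receiver driven by
them falls into step with the transmitter~\cite{sync}. This works over
installed optical fiber~\cite{Argyris}, but the open atmosphere is a much
harder channel. Chaotic Pulse Position Modulation (CPPM)~\cite{CPPM}
avoids most waveform distortions by placing the chaos and the data in the
intervals between short pulses. Rulkov, Vorontsov and Illing~\cite{RVI}
used it to send about 60~kbit/s through 5~km of strong turbulence, with a
BER of $1.92\times10^{-2}$. Of this, $1.78\times10^{-2}$ came from
drop-outs of up to 1000 bits, $1.4\times10^{-3}$ from mistimed pulses at
the edges of fades, and $5.5\times10^{-5}$ from other causes. They
regarded the fading losses as common to chaotic and periodic pulse
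systems.

Fading still limits chaotic free-space links. A recent 3.2~km link reaches
240~Gbit/s, and structured beams lower its interruption probability by up
to 77\%, but interruptions remain~\cite{Zhang}. The usual remedy is an
outer code with a long interleaver~\cite{Gumus}. If a fraction $p$ of the
bit decisions of a CPPM receiver is erased, such a code can deliver at
most $1-p$ bits per pulse. It must also cope with not knowing how many
pulses each fade has removed.

Chaotic maps have themselves been used as encoders~\cite{encoders}. The
closest guarantee we know is that of Tarable and Escribano~\cite{TE}, whose
error probability decays exponentially with the decoding delay. Their
channel is Gaussian, with no lost or false symbols, and they need feedback
to keep power and bandwidth bounded. Moore and Schulman~\cite{MS} built a
tree code from an expanding circle map, but left its distance as a
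conjecture. Random convolutional codes~\cite{SH} and edit-distance tree
codes~\cite{edit} have rigorous guarantees, but they are not chaotic
modulators. To our knowledge, the carrier of a self-synchronizing chaotic
link has not been shown to restore the data sent during a fade.

In this letter we prove that it can do so, at no cost in bit rate, and we
find the exact limit for slow fading. The Lyapunov exponent, which usually
measures the channel capacity consumed by
synchronization~\cite{Stojanovski}, turns out to be the rate at which lost
bits are returned. All three groups of errors reported in Ref.~\cite{RVI}
are treated by one decoder. The results are theorems about a pulse-level
model of the link. We report no experiment or simulation.

The transmitter emits pulses separated by the intervals
\begin{equation}
T_n=T_{\min}+\tau x_n,\quad x_n=b\,x_{n-1}+mS_n \bmod 1, \label{map}
\end{equation}
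where $x_n\in[0,1)$, $S_n\in\{0,1\}$ is the data bit, and $b\ge2$ is an
integer. This is the CPPM rule with a sawtooth in place of the tent map.
Logarithms are to base two, so the Lyapunov exponent is $\lambda=\log b$.
We write $\|u\|$ for the distance from $u$ to the nearest integer. The
pair $(x_0,m)$ is known at both ends and will be called the key.
Probabilities refer to a key uniformly distributed on
$[0,1)\times[1/3,2/3]$, unless stated otherwise. Each $x_n$ is then
uniform whatever the data. The values $T_{\min}=10\,\mu$s and
$\tau=15\,\mu$s reproduce the range of intervals in Ref.~\cite{RVI} and
give 57~kbit/s. Iteration of Eq.~(\ref{map}) gives
\begin{equation}
x_n=b^nx_0+K_nm \bmod 1,\quad K_n=\sum_{j=1}^n b^{\,n-j}S_j. \label{sol}
\end{equation}
The past of the message is thus stored in the fine digits of $x_n$, and
the map brings these digits into view at $\lambda$ bits per pulse.

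The receiver measures the intervals between successive triggers. It
subtracts $T_{\min}$, divides by $\tau$ and reduces modulo one, which
gives a record $y_1,\dots,y_L$. We fix a tolerance
\begin{equation}
0<\epsilon<\frac{1}{6(b+1)}. \label{tol}
\end{equation}
For $b=2$ and $\tau=15\,\mu$s this permits interval errors up to
$0.83\,\mu$s. For comparison, the propagation time of the pulse maximum in
Ref.~\cite{RVI} varied within $0.2\,\mu$s.

The action of the channel is described by a word with two kinds of
letters. A {\it match} $M$ consumes the next transmitted interval $x_n$
and the next measured value $y_l$, and requires
$\|y_l-x_n\|\le\epsilon$. A {\it gap} $\Gamma_{h,e}$, with
$(h,e)\ne(0,0)$, consumes $h$ hidden transmitted intervals and $e$ false
measured values, which are arbitrary. A fade that removes $k$ pulses is
$\Gamma_{k+1,1}$, a badly timed pulse is $\Gamma_{2,2}$, and a trigger by
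noise is $\Gamma_{1,2}$. A receiver switched on late sees an initial
$\Gamma_{h,0}$. For a word $A$ we denote by $g,h,e,r$ its total numbers of
matches, hidden intervals, false values and gaps. The receiver is not told
the word.

The ordinary self-synchronization of CPPM is retained. For two consecutive
matches, $y_l-by_{l-1}$ lies within $(b+1)\epsilon<1/6$ of $mS_n$ modulo
one. Since $\|m\|\ge1/3$, this determines $S_n$. We call this the
two-interval rule. It uses only $b$ and $m$, and it loses the bits sent in
a gap.

To recover those bits the receiver considers {\it readings} of its record.
A reading is a finite bit string $S'$ together with a word that consumes
the whole record and all the intervals generated by $S'$, with every match
within tolerance. For a parameter $0<\eta\le1$ give the letters the
weights
\[
w(M)=2^{-\eta},\quad
w(\Gamma_{h,e})=\frac{\eta}{2(h+1)(h+2)(e+1)(e+2)} .
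\]
Let $w(A)$ be the product of the weights of the letters of $A$, and put
$\ell(A)=-\log w(A)$. The letter weights add up to at most
$1-\eta/2+3\eta/8=1-\eta/8$, so that
\begin{equation}
\sum_A w(A)\le 8/\eta. \label{kraft}
\end{equation}
The decoder outputs a reading whose word has the smallest cost
\begin{equation}
C(A)=h-\lambda g+r\log(6b)+\ell(A). \label{cost}
\end{equation}
A minimum exists because $C\ge h+r-\lambda L$. The search over alignments
follows an idea of Gallager~\cite{Gallager}. Its success is governed by
\begin{equation}
D(A)=C(A)+(1+\lambda)e+r\log(6b)+\ell(A), \label{debt}
\end{equation}
which we call the debt, after the information debt of streaming
codes~\cite{Martinian}. Cost and debt are additive over letters, and
\begin{align}
D(M)&=-(\lambda-2\eta),\nonumber\\
D(\Gamma_{h,e})&=h+(1+\lambda)e \label{letters}\\
&\quad+2\log\frac{12b(h+1)(h+2)(e+1)(e+2)}{\eta}.\nonumber
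\end{align}
Up to small corrections, a hidden interval adds one bit of debt and a
clean interval repays $\lambda$ bits.

{\it Theorem 1. Fix the data, a number $N$ of transmitted intervals, and
$z>0$. Outside a set of keys of probability at most
$192\,\eta^{-2}2^{-z}$, the following holds for all $n\le N$, all records
and all channel words $A$ for these $N$ intervals. If every suffix of $A$
that begins after fewer than $n$ transmitted intervals has debt at most
$-z$, then every cheapest reading begins with $S_1,\dots,S_n$.}

The exceptional set does not depend on the channel. The losses may
therefore be correlated in any way with the pulse times, as they are when
a fade occupies a given span of time.

The proof starts from a form of the classical near independence of
lacunary sequences~\cite{Kac}. Let $a_1,\dots,a_q$ be nonzero integers
with $|a_{i+1}|\ge b^{k_i}|a_i|$, where $k_i\ge0$, and let $\theta_i$ be
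real. Then
\begin{multline}
{\rm meas}\,\{u\in[0,1):\|a_iu+\theta_i\|\le\tfrac12 b^{-k_i}
\text{ for all } i\}\\ \le\prod_{i=1}^q 3b^{-k_i}. \label{lac}
\end{multline}
Indeed, the $i$th condition holds on $|a_i|$ equally spaced arcs of length
$\rho_i=b^{-k_i}/|a_i|$. One such arc meets at most
$\rho_i|a_{i+1}|+2\le3\rho_i|a_{i+1}|$ arcs of the next level. The set is
therefore covered by at most $|a_1|\prod_{i<q}3\rho_i|a_{i+1}|$ arcs of
length $\rho_q$, which gives Eq.~(\ref{lac}).

Next let $x$ and $x'$ be the orbits of two bit strings $S$ and $S'$ with
the same key. We say that they {\it shadow} each other on the run
$(n,n',k)$ if
\[
\Delta_j=x_{n+j}-x'_{n'+j},\quad j=0,\dots,k,
\]
reduced modulo one, all lie in $[-2\epsilon,2\epsilon]$. For $j\ge1$ we
have $\Delta_j-b\Delta_{j-1}=m(S_{n+j}-S'_{n'+j})$ modulo one. The left
side has modulus below $1/3$ by Eq.~(\ref{tol}). Hence these $k$ pairs of
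bits agree and $\Delta_j=b\Delta_{j-1}$ exactly. By Eq.~(\ref{sol}),
\begin{equation}
\|(b^n-b^{n'})x_0+(K_n-K'_{n'})m\|\le\tfrac12b^{-k}. \label{run}
\end{equation}

Now fix $S$, $S'$ and runs $(n_i,n_i',k_i)$, $i=1,\dots,q$, with
$n_{i+1}>n_i+k_i$ and $n'_{i+1}>n'_i+k_i$. Suppose that for each $i$ the
strings $S_1\dots S_{n_i}$ and $S'_1\dots S'_{n'_i}$ differ in length or
in content. We claim that
\begin{equation}
P(\text{shadowing on all runs})\le3\prod_{i=1}^q3b^{-k_i}. \label{shadow}
\end{equation}
We may assume that the $k_i$ pairs of bits agree on each run, since
otherwise the probability is zero.

For the runs with $n_i\ne n_i'$ put $a_i=b^{n_i}-b^{n_i'}$ and
$R_i=\max(n_i,n_i')$. Then $b^{R_i-1}\le|a_i|<b^{R_i}$, and $R$ grows by
at least $k_i+1$ from run $i$ to any later run. Equation~(\ref{lac})
therefore applies to these runs, with $u=x_0$ and $m$ fixed.

For the runs with $n_i=n_i'$, condition (\ref{run}) involves only $m$.
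Its coefficient $a_i=K_{n_i}-K'_{n_i}$ is nonzero because the digit
strings differ. At each step $K_n-K'_n$ is multiplied by $b$ and changed
by at most one, so its modulus never decreases. Along run $i$ it is
multiplied by exactly $b^{k_i}$. Equation~(\ref{lac}) therefore applies to
these runs with $u=m$. Integrating first over $x_0$ and then over $m$,
whose density is 3, proves Eq.~(\ref{shadow}).

We can now prove Theorem~1. Suppose that a cheapest reading $(S',A')$ does
not begin with $S_1,\dots,S_n$. Call a measured value {\it common} if both
$A$ and $A'$ match it. Call it a point of agreement if, in addition, they
match it to the same index $n_0$ and the two strings coincide up to $n_0$.
Cut both words after the last point of agreement, or at the start, with
$n_0=0$, if there is none. Let $U$ and $U'$ be the remaining suffixes of
$A$ and $A'$, with counts $g,h,e,r$ and $g',h',e',r'$. Since $n_0<n$, we
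have $D(U)\le-z$. Replacing $U'$ by $U$, and the later bits of $S'$ by the
true ones, gives another reading. Hence $C(U')\le C(U)$.

The suffixes consume the same measured values, so they have $c\ge g'-e$
common values. Group these into $q$ maximal runs that are not interrupted
by a gap in either word. The two orbits shadow each other on every run. No
run begins with a point of agreement, by the choice of the cut. No run
begins at the first letter of both suffixes either. If one did, both
orbits would leave the same state and land within $2\epsilon<1/3$ of each
other, so the next bits would agree and give a later point of agreement.
Thus every run directly follows a gap of $U$ or $U'$, and $q\le r+r'$.

Fix $U$ and $U'$. This fixes $n_0=N-h-g$ and the runs, which satisfy
$\sum k_i=c-q$. The string $S'$ has $h'+g'$ bits after $n_0$, of which
$c-q$ must equal specified bits of $S$. This leaves at most
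$2^{h'+g'-c+q}$ strings. By Eq.~(\ref{shadow}), the probability that one
of them shadows the true orbit on all runs is at most
\begin{align*}
&3\cdot2^{\,h'+g'-(1+\lambda)c}\,(6b)^q\\
&\quad\le3\cdot2^{\,C(U')-\ell(U')+(1+\lambda)e+r\log(6b)}\\
&\quad\le3\cdot2^{D(U)}w(U)w(U')\le3\cdot2^{-z}w(U)w(U').
\end{align*}
These events involve the key and the data but not the record. Let the
exceptional set be their union over all pairs $U,U'$ with the properties
just found. By Eq.~(\ref{kraft}) its probability is at most
$3(8/\eta)^22^{-z}$. This completes the proof.

Theorem~1 removes the error floor. Suppose that, in the prefixes of an
infinite channel word, the numbers of hidden intervals, false values and
gaps per transmitted interval tend to $p$, $\sigma$ and $\nu>0$. This
holds for any stationary ergodic pattern of errors with finite rates.
Define
\begin{multline}
\mu=(\lambda-2\eta)(1-p)-p-(1+\lambda)\sigma-2\nu\log\frac{12b}{\eta}\\
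-4\nu\log\Big[\Big(\frac32+\frac p\nu\Big)
\Big(\frac32+\frac\sigma\nu\Big)\Big]. \label{mu}
\end{multline}

{\it Corollary. For any data and almost every key, the following holds on
every such channel with $\mu>0$. After $N$ intervals all but the last
$o(N)$ bits are decoded correctly. In particular the BER tends to zero,
and each bit is eventually correct and remains so.}

To see this, fix $\delta>0$ and take a suffix that begins at
$n_0\le(1-\delta)N$. Its counts of hidden intervals, false values and gaps
are $(p,\sigma,\nu)(N-n_0)+o(N)$, uniformly in $n_0$. In
Eq.~(\ref{letters}) use $(h+1)(h+2)\le(h+3/2)^2$, the same bound for $e$,
and the concavity of the logarithm. The debt is then at most
$-\mu\delta N+o(N)$, which is below $-2\log N$ for large $N$. With
$z=2\log N$ the exceptional probabilities in Theorem~1 are summable, and
the Borel-Cantelli lemma finishes the argument.

Two cases are of interest. The first assumes nothing about the arrangement
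of the errors. A physical gap, other than an initial one, hides at least
one interval, so $\nu\le p$. For $b=2$ and $\eta=1/32$, the quantity $\mu$
decreases with each of $p,\sigma,\nu$, and at $p=\sigma=\nu=1/40$ it is
\[
0.914-0.075-0.479-0.264>0.09 .
\]
Thus every pattern with at most 2.5\% hidden and 2.5\% false intervals is
corrected. If the 1.92\% of bits lost or misread in Ref.~\cite{RVI} is
taken as the measure of damage to the intervals, that channel lies inside
this range, with all three groups of errors included.

The second case is slow fading, where $\sigma=\nu$ is small. With
$\eta=\nu$ we find
\begin{equation}
\mu=\lambda(1-p)-p-O\big(\nu\log(1/\nu)\big). \label{slow}
\end{equation}
As $\nu\to0$, error-free decoding therefore extends to all $p<p_*$, where
\begin{equation}
p_*=\frac{\lambda}{1+\lambda}. \label{pstar}
\end{equation}
For slope two this is half of all pulses. For a single long fade
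$\Gamma_{h,1}$, take $\eta=1/h$ and $z=10\log h$. Then
Eq.~(\ref{letters}) and Theorem~1 show that $h/\lambda+O(\log h)$ clean
intervals restore the lost bits, except with probability $192\,h^{-8}$.

Neither the threshold nor the recovery time can be improved. Consider any
modulator $x_n=\Phi(x_{n-1},S_n)$ on $[0,1)$ with
$T_n=T_{\min}+\tau x_n$. We say that its expansion rate is at most
$\lambda\ge0$ if, for every string of $j$ bits, the composed map has
Lipschitz constant $2^{\lambda j}$ on each of at most $2^{\lambda j}+1$
subintervals that partition $[0,1)$. This covers Eq.~(\ref{map}) and tent
maps of slope $2^\lambda$. With $\lambda=0$ it covers pulse interval
modulation without chaos.

{\it Theorem 2. Let such a modulator send $N$ independent fair bits
through the channel word
$\Gamma_{h_1,1}M^{g_1}\cdots\Gamma_{h_r,1}M^{g_r}$, with $h_i,g_i\ge1$,
and let $\epsilon\le1/4$. There are timing errors, of at most
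$\epsilon\tau$ in each arrival time and each matched interval, for which
the following holds. Any receiver, even one that knows $x_0$ and the word,
recovers all the hidden bits with probability at most
\begin{equation}
2^{\lambda g-h}\prod_{i=1}^r\frac{8h_ig_i}{\epsilon^2}. \label{conv}
\end{equation}
Moreover, with $p=h/N$, $\nu=r/N$ and $H_2$ the binary entropy function,}
\begin{equation}
H_2({\rm BER})\ge p-\lambda(1-p)-\nu\log\frac{2}{\epsilon^2\nu^2}.
\label{fano}
\end{equation}

For the proof, reveal to the receiver the bits of all matched intervals.
The $i$th clean stretch is then determined by the time $t$ of its first
pulse and the state $x$ of its first interval. Put
$X=g_i2^{\lambda g_i}$. Cut $[0,1)$ at the break points of the first
$g_i-1$ composed maps and at the multiples of $\epsilon/(2X)$. This makes
at most $X+2X/\epsilon+1\le4X/\epsilon$ cells. Let the channel replace $x$
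by a fixed representative of its cell, and $t$ by the nearest multiple of
$\epsilon\tau$. Each interval of the stretch changes by at most
$\epsilon\tau/(2g_i)$, and each arrival time by at most $\epsilon\tau$.

Given the earlier record, the rounded $t$ lies in a window of length
$(h_i+3\epsilon)\tau$. It takes at most $h_i/\epsilon+4\le2h_i/\epsilon$
values. The whole record therefore takes at most
$W=2^{\lambda g}\prod_i(8h_ig_i/\epsilon^2)$ values. The hidden bits have
$2^h$ equally likely values, which gives Eq.~(\ref{conv}). Their
conditional entropy is at least $h-\log W$. By Fano's inequality applied
to each bit, this entropy is also at most $NH_2({\rm BER})$. Concavity and
$hg\le N^2/4$ give
$\sum_i\log(8h_ig_i/\epsilon^2)\le r\log[2/(\epsilon\nu)^2]$, and
Eq.~(\ref{fano}) follows.

For $p>p_*$ and small $\nu$, the BER is thus bounded away from zero. For a
single fade, Eq.~(\ref{conv}) shows that $h/\lambda-O(\log h)$ clean
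intervals are necessary. At $\lambda=0$ the threshold is zero. Fading
therefore separates chaotic from nonchaotic modulators of this class: at
one bit per pulse, only the former can recover from it.

Theorem~1 uses real parameters of unlimited precision and an exhaustive
search. For isolated fades both can be avoided. Let $F_1=F_2=1$,
$F_3=2,\dots$ be the Fibonacci numbers, and take
\begin{equation}
b=2,\quad Q=F_s,\quad m=F_{s-1}/Q, \label{fib}
\end{equation}
with $s\ge4$ and $Q$ odd. Let $x_0$ be a multiple of $1/Q$. The
transmitter is now a single register that is doubled and incremented
modulo $Q$. The choice of $m$ exploits the even spreading of multiples of
the golden ratio, which is familiar from hashing~\cite{Knuth}. We assume
here that the receiver knows which measured values are clean, for example
from the pulse amplitudes.

From $g+1$ consecutive clean values $y_0,\dots,y_g$, the state $x$ behind
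$y_0$ is found by the usual backward iteration~\cite{encoders}. Read the
$g$ later bits with the two-interval rule and subtract their contribution
using Eq.~(\ref{sol}). This gives $v_i$ with $\|v_i-2^ix\|\le\epsilon$.
Put $\xi_g=v_g$, and let $\xi_i$ be the preimage of $\xi_{i+1}$ under
doubling that is nearer to $v_i$. The two preimages are $1/2$ apart, so
induction gives $\|\xi_i-2^ix\|\le\epsilon2^{i-g}$. Hence $\xi=\xi_0$
satisfies
\begin{equation}
\|\xi-x\|\le\epsilon2^{-g}. \label{xi}
\end{equation}
Once $2^g\ge Q$, rounding yields the register exactly. This receiver
therefore synchronizes itself without knowing $x_0$.

{\it Theorem 3. Suppose that the receiver knows $x_n$, that the next $B-1$
intervals are hidden, and that the following $g+1$ are clean. Assume
$B\ge1$, $g\ge B+1$ and $2^{B+2}\le Q$. Let $F_j$ be the least Fibonacci
number with $F_j\ge2^{B+1}$, and put $\theta=\xi-2^Bx_n \bmod 1$. Then
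$S_{n+1},\dots,S_{n+B}$ are the binary digits of
\begin{equation}
K=(-1)^jF_{j-1}\,{\rm round}(F_j\theta)\bmod F_j . \label{formula}
\end{equation}
If $B$ is unknown, try $B'=1,2,\dots$ in turn. Accept the first result
$K'$ with $K'<2^{B'}$ and $\|2^{B'}x_n+K'm-\xi\|\le\epsilon2^{-g}$. For
given data, $n$ and $B$, this fails for at most a fraction
\begin{equation}
2^{B-g-2}+2^{2B}/Q \label{fail}
\end{equation}
of the $Q$ initial states.}

To prove this, let $K<2^B$ be the integer formed by the lost bits. By
Eqs.~(\ref{sol}) and (\ref{xi}), $\theta=Km-I+u$ with $I$ an integer and
$|u|\le\epsilon2^{-g}$. Thus
\[
F_j\theta=(KF_{j-1}-IF_j)+K(F_jm-F_{j-1})+F_ju .
\]
We have $F_j<2^{B+2}\le Q$, so $j<s$. The standard identities
$|F_jF_{s-1}-F_{j-1}F_s|=F_{s-j}$ and
$F_s=F_{j+1}F_{s-j}+F_jF_{s-j-1}$ give $|F_jm-F_{j-1}|\le1/F_{j+1}$.
Since $F_{j+1}\ge3F_j/2\ge3\cdot2^B$, the second term is smaller than
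$1/3$ in modulus. The third is at most $2\epsilon<1/9$. Rounding therefore
returns $KF_{j-1}-IF_j$. Cassini's identity gives
$F_{j-1}^2\equiv(-1)^j \pmod{F_j}$, and Eq.~(\ref{formula}) follows.

When $B$ is unknown, the true value always passes the test. A failure
requires $B'<B$ and $K'<2^{B'}$ with
\[
\|(2^B-2^{B'})x_n+(K-K')m\|\le2\epsilon2^{-g}.
\]
There are fewer than $2^B$ such pairs. Each confines $x_n$ to fewer than
$2^B$ arcs of total length $4\epsilon2^{-g}<2^{-g-2}$. These arcs contain
at most a fraction $2^{-g-2}+2^B/Q$ of the multiples of $1/Q$. Because $Q$
is odd, $x_0\mapsto x_n$ permutes these multiples, and Eq.~(\ref{fail})
follows.

As an example take $s=3001$, which needs a 2083-bit register, and
$g=1040$. A drop-out of up to 1000 bits, the longest reported in
Ref.~\cite{RVI}, is then repaired from about 18~ms of clean signal. The
failure fraction is below $2^{-41}$, and the decoder uses $O(g)$
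arithmetic operations on numbers of the size of the register. After the
repair the state is again known exactly, so the next fade can be treated
in the same way.

The effect has definite limits. The pulse times need only meet the
tolerance (\ref{tol}), but the internal state must be computed exactly. A
disturbance of size $\zeta$ can move the state anywhere on the circle
after $\log(1/\zeta)/\lambda$ steps, so an analog generator such as that
of Ref.~\cite{RVI} cannot protect long fades in this way. The recovery
theorems are proved for integer slopes, and only the upper limit
(Theorem~2) covers the tent map. We have no efficient decoder for closely
spaced fades. Nor is the capacity of the timing channel exceeded: the
redundancy comes from the timing resolution that CPPM already spends on
its chaos. Within these limits, that resolution suffices to return the
faded data at the full bit rate, in the shortest time, to leading order,
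that the Lyapunov exponent allows.

\end{document}
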